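\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HD}{\mathrm{HD}_{\mathrm{DM}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[An Elementary Proof of Grove's Modularity Theorem]
{An Elementary Proof of Grove's Theorem on the Modularity Conjectures
of Dawsey and McCarthy}
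\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove proved that five finite field ${}_3F_2(1)$ values are, up to an explicit
sign, Fourier coefficients of weight three Hecke eigenforms. This settled three
conjectures of Dawsey and McCarthy. We give a short proof which treats all five
cases and all admissible primes at once. The residue theorem on $X_0(3p)$ writes
the Fourier coefficient as a finite sum, and Kronecker's congruence matches this
sum with the character sum term by term. No supercongruences, Galois
representations, or Weil--Deligne bounds are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hypergeometric character sums count points on algebraic varieties over finite
fields, so their special values are often expected to be Fourier coefficients of
modular forms. Dawsey and McCarthy met one such value while counting complete
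subgraphs of generalized Paley graphs \cite{DMpaley}. In \cite{DM} they
conjectured a list of identities of this kind for the hypergeometric data
\[
\HD(u,v)=\{\{1/u,1/v,1-1/v\},\{1,1,1\}\}.
\]
Grove \cite{Grove} proved the three conjectures with $v=3$, along with two
further cases. The purpose of this article is to give an elementary proof of his
theorem.

The following notation is fixed throughout. Let $u\in\{2,3,4,6,12\}$ and
$M=\operatorname{lcm}(3,u)$. Let $p\equiv1\pmod M$ be a prime and let $\pp$ be a
prime ideal of $\Z[\zeta_M]$ above $p$. Write $\iota_\pp(i/M)$ for the character
of $\fp^\times$ whose value at $z$ is the $M$-th root of unity congruent to
$z^{(p-1)i/M}$ modulo $\pp$, and put
\[
\chi=\iota_\pp(1/u),\qquad \rho=\iota_\pp(1/3),\qquad
m=\frac{p-1}{u},\qquad n=\frac{p-1}{3}.
\]
With the Gauss sums $g(\varphi)=\sum_{z\in\fp^\times}\varphi(z)\zeta_p^z$ and the
trivial character $\mathbf 1$, McCarthy's hypergeometric function
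\cite{McCarthy} for our data is
\begin{equation}\label{eq:Hdef}
H_p(\HD(u,3);1;\pp)=\frac1{1-p}\sum_{\varphi\in\widehat{\fp^\times}}\varphi(-1)
\prod_{B=\chi,\rho,\overline\rho}
\frac{g(B\varphi)\,g(\overline\varphi)}{g(B)\,g(\mathbf 1)}.
\end{equation}
On the modular side, let $q=e^{2\pi i\tau}$ for $\tau$ in the upper half-plane
$\HH$, let $\eta$ be the Dedekind eta function, and let $a_k(f)$ be the
coefficient of $q^k$ in $f$. For $0<j<u$ prime to $u$, set
\begin{equation}\label{eq:Kdef}
K_j(\tau)=\eta(u\tau)^{9-12j/u}\,\eta(3u\tau)^{12j/u-3}\in q^j(1+q^u\Z[[q^u]]).
\end{equation}
This is Grove's function $\K_3(j/u,1)(u\tau)$.

\begin{theorem}[{\cite[Theorem 1]{Grove}}]\label{thm:main}
Define $\psi_u(\pp)$ and $f_u^\sharp$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$u$ & $M$ & $\psi_u(\pp)$ & $f_u^\sharp$ & \textup{LMFDB label}\\ \hline
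$2$ & $6$ & $1$ & $K_1$ & \textup{12.3.c.a}\\ \hline
$3$ & $3$ & $1$ & $K_1+3\sqrt{-1}\,K_2$ & \textup{27.3.b.b}\\ \hline
$4$ & $12$ & $\iota_\pp(1/4)(-3)$ & $K_1$ & \textup{16.3.c.a}\\ \hline
$6$ & $6$ & $1$ & $K_1+9\sqrt{-1}\,K_5$ & \textup{108.3.c.b}\\ \hline
$12$ & $12$ & $\iota_\pp(1/4)(-3)$ &
$K_1+3\sqrt5\,K_5-3\sqrt{-15}\,K_7-9\sqrt{-3}\,K_{11}$ & \textup{432.3.g.e}\\
\hline
\end{tabular}
\end{center}
Then $f_u^\sharp$ is a Hecke eigenform of weight three, and
\[
H_p(\HD(u,3);1;\pp)=\psi_u(\pp)\cdot a_p(f_u^\sharp)
\]
for every prime $p\equiv1\pmod M$ and every prime ideal $\pp$ above $p$.
\end{theorem}

\begin{remark}
The forms $f_u^\sharp$ are exactly those constructed in \cite{Grove}. Their
labels in the $L$-functions and Modular Forms Database are quoted from there and
serve only as names.
\end{remark}

Grove's proof applies the Explicit Hypergeometric Modularity Method of Allen,
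Grove, Long, and Tu \cite{HMM1}, which has since been developed further in
\cite{HMM3,MB}. The method shows that the two sides agree modulo $p^2$, using
formal group laws, the Gross--Koblitz formula, and supercongruences for Dwork's
unit roots. The bounds of Deligne and Katz then force equality. The general
theorem is stated for $p>29$, with smaller primes left to a numerical check, and
\cite{Grove} uses a separate argument for $u=12$.

We compare the two sides term by term instead. The left side is a sum over
$z\in\fp\setminus\{0,1\}$ of a root of unity times an integer $A(z)$. Adding up
the residues of one explicit differential on $X_0(3p)$ gives an expression of the
same shape for $2a_p(f_u^\sharp)$, indexed by the points where $\tau$ and $p\tau$
are $\Gamma_0(3)$-equivalent. These points reduce two-to-one onto the values of
$z$. Corresponding integers in the two sums are congruent modulo $3p$ and are
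smaller than $p$ for trivial reasons, so they are equal. Beyond textbook
material, the only inputs are the classical facts about eta-quotients and the
cubic theta function stated in Section~\ref{subsec:level3}.

The ideas behind this argument are old. Computing a Hecke trace from the fixed
points of a correspondence is due to Eichler \cite{Eichler}, and the passage from
these fixed points to characteristic $p$ goes back to Kronecker, Deuring
\cite{Deuring}, and Ihara \cite{Ihara}. Trace formulas have been applied to
hypergeometric sums by Ahlgren and Ono \cite{AO} and many others. The closest
works of this kind are by Lennon \cite{Lennon}, who combines the Eichler--Selberg
formula at levels $3$ and $9$ with counts of elliptic curves, and by Hoffman, Li,
Long, and Tu \cite{HLLT}, who treat $\Gamma_1(3)$ and other triangle groups by
$\ell$-adic cohomology. Our contribution is the differential $h\Omega$ of
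Section~\ref{subsec:residue}, which isolates the coefficient we want, together
with the direct comparison in Section~\ref{subsec:kronecker}. They allow us to
avoid general trace formulas, class numbers, and elliptic curves.

The paper is organized as follows. Section~\ref{sec:background} introduces the
modular functions we use. Section~\ref{sec:K3} proves the residue formula and
checks that the $f_u^\sharp$ are eigenforms. Section~\ref{sec:charsums} treats
the character sums and reduction modulo $p$. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\section{Modular Functions of Levels \texorpdfstring{$3$ and $3p$}{3 and 3p}}
\label{sec:background}

\subsection{Eta-Quotients and the Cubic Theta Function}\label{subsec:level3}
We use the standard \emph{eta criterion} \cite[Theorem 1.64]{Ono}. Suppose that
$f=\prod_{e\mid N}\eta(e\tau)^{r_e}$, with integers $r_e$ such that
$k=\frac12\sum r_e\in\Z$ and $\sum er_e\equiv\sum(N/e)r_e\equiv0\pmod{24}$. Then
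$f$ transforms under $\Gamma_0(N)$ with weight $k$ and character
$\bigl(\frac{(-1)^k\prod e^{r_e}}{\cdot}\bigr)$. We also recall that
$\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$, and that
$\eta(2\tau)^3\eta(6\tau)^3$ and $\eta(4\tau)^6$ are Hecke eigenforms \cite{DKM}.

Define
\[
s=\left(\frac{\eta(3\tau)}{\eta(\tau)}\right)^{12/u},\qquad x=s^u,\qquad
t=\frac{27x}{1+27x},\qquad \theta=\sum_{k,l\in\Z}q^{k^2+kl+l^2},
\]
so that $s\in q^{1/u}(1+q\Z[[q]])$. The function $x$ is a Hauptmodul for
$\Gamma_0(3)$, with its zero and its pole at the two cusps. The series $\theta$
is a modular form of weight one and character $\bigl(\frac{-3}{\cdot}\bigr)$ on
$\Gamma_0(3)$. It does not vanish at the cusps, and its zeros in $\HH$ are simple
and form the single orbit of elliptic points, which have order three. Moreover,
\begin{equation}\label{eq:fricke}
s\Bigl(\frac{-1}{3\tau}\Bigr)=\frac{3^{-6/u}}{s(\tau)},\qquad
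t\Bigl(\frac{-1}{3\tau}\Bigr)=1-t(\tau),\qquad
\theta\Bigl(\frac{-1}{3\tau}\Bigr)=-i\sqrt3\,\tau\,\theta(\tau).
\end{equation}
The cubic identities of J.~and P.~Borwein \cite{BB,BBG} state that, as
$q$-series,
\begin{equation}\label{eq:borwein}
\theta^3=(1+27x)\frac{\eta(\tau)^9}{\eta(3\tau)^3},\qquad
\theta=F(t):=\sum_{k\ge0}\binom{-1/3}{k}\binom{-2/3}{k}t^k.
\end{equation}
By the first identity, $x=-1/27$ at the zeros of $\theta$. Thus $t$ has a triple
pole at each zero of $\theta$ and is a local coordinate at every other point of
$\HH$.

The space $M_2(\Gamma_0(3))$ is one-dimensional, so $dx/x=\theta^2\,dq/q$. Since
$dt/t=(1+27x)^{-1}dx/x$, we recover from \eqref{eq:borwein} the identity by which
Grove constructs $K_1$:
\begin{equation}\label{eq:K1}
s\,\theta\,\frac{dt}{t}=K_1(\tau/u)\,\frac{dq}{q}.
\end{equation}

\subsection{Two Involutions of \texorpdfstring{$X_0(3p)$}{X0(3p)}}
Let $X=X_0(3p)$. Write $\tilde f(\tau)=f(p\tau)$, and put
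\[
h=\tilde s/s,\qquad \mu=p\,\tilde\theta/\theta,\qquad \nu=\theta/\tilde\theta.
\]
Then $t,\tilde t,\mu,\nu$ are meromorphic functions on $X$. So is $h$, since both
sums in the eta criterion at level $3p$ equal $24m$, and $\prod e^{r_e}=1$.

Choose integers $a_0,b_0$ with $pa_0-3u^2b_0=1$, and let
$\gamma=\smat{a_0}{ub_0}{3u}{p}$ and $\gamma'=\smat{pa_0}{ub_0}{3u}{1}$. The maps
\[
V\tau=\gamma(p\tau)=\frac{\gamma'\tau}{p},\qquad W\tau=\frac{-1}{3p\tau}
\]
are the Atkin--Lehner involutions of $X$ attached to $p$ and $3p$. The four cusps
of $X$ are $\infty$, $V\infty$, $W\infty$, and $WV\infty$.

\begin{lemma}\label{lem:VW}
We have
\[
(t,\tilde t,\mu,\nu,h)\circ V=(\tilde t,t,\nu,\mu,1/h),\qquad
(t,\tilde t,\mu,\nu,h)\circ W=(1-\tilde t,1-t,\nu,\mu,h).
\]
The divisor of $h$ is $m\bigl([\infty]+[W\infty]-[V\infty]-[WV\infty]\bigr)$, and
$x(V\infty)=0$, $x(WV\infty)=\infty$.
\end{lemma}

\begin{proof}
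By the eta criterion, $s(u\tau)$ has level $3u^2$ and character
$\bigl(\frac3{\cdot}\bigr)^{12/u}$. This character is $1$ at $p$, because
$p\equiv1\pmod{12}$ when $12/u$ is odd. Hence $s$ is invariant under $\gamma$ and
$\gamma'$, and $V$ interchanges $s$ and $\tilde s$. Also
$\theta(V\tau)=p(3u\tau+1)\tilde\theta(\tau)$ and
$\tilde\theta(V\tau)=(3u\tau+1)\theta(\tau)$. This gives the formula for $V$, and
\eqref{eq:fricke} gives the formula for $W$. The remaining claims follow, since
$h=q^m+\cdots$ has no zeros or poles in $\HH$ and
$t(\infty)=\tilde t(\infty)=0$.
\end{proof}

\section{The Coefficients of the \texorpdfstring{$\K_3$}{K3} Functions}
\label{sec:K3}

\subsection{A Residue Formula}\label{subsec:residue}
Consider the function and the differential
\[
\lambda=\mu+\nu,\qquad \Omega=\frac{\mu\,d\tilde t-\nu\,dt}{\tilde t-t}
\]
on $X$. By Lemma~\ref{lem:VW}, both are invariant under $V$ and $W$. Since
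$h^u=\tilde x/x$, the zeros of $h^u-1$ are the non-cuspidal points at which
$\tilde t=t$ in $\C\cup\{\infty\}$. Let $Z$ be the set of these zeros at which
$t\ne\infty$. It is stable under $W$.

\begin{lemma}\label{lem:local}
If $P\in Z$, then $P$ is a simple zero of $h^u-1$, and $\lambda(P)$ is an integer
with
\[
\lambda(P)\equiv2\pmod3,\qquad |\lambda(P)|<2\sqrt p.
\]
The differential $\Omega$ has a simple pole with residue $\lambda(P)$ at each
$P\in Z$, and it has no other poles outside the cusps.
\end{lemma}

\begin{proof}
Let $\tau_0\in\HH$ represent a point $P$ of $X$. A pole of $\Omega$ at $P$ pulls
back to a pole at $\tau_0$, so we may test for poles on $\HH$.

Suppose first that $\tilde t(\tau_0)\ne t(\tau_0)$. If both values are finite,
then $\theta$ and $\tilde\theta$ are nonzero at $\tau_0$, and $\Omega$ is
holomorphic there. Otherwise we may assume, using $V$, that $t(\tau_0)=\infty$.
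Then $\mu$ has a simple pole and $\nu$ has a simple zero. So the numerator of
$\Omega$ has at most a triple pole, the denominator has a triple pole, and
$\Omega$ is again holomorphic.

Now suppose that $\tilde t(\tau_0)=t(\tau_0)$. Since $t$ is a Hauptmodul for
$\Gamma_0(3)=\pm\Gamma_1(3)$, we have $p\tau_0=\sigma\tau_0$ for some
$\sigma=\smat abcd\in\Gamma_1(3)$. Comparing imaginary parts shows that $c\ne0$.
The number $\varpi=p(c\tau_0+d)$ is a non-real eigenvalue of $\smat ab{pc}{pd}$,
with eigenvector $(\tau_0,1)$. Hence
\begin{equation}\label{eq:varpi}
\varpi\overline\varpi=p,\qquad \varpi+\overline\varpi=a+pd\equiv2\pmod3.
\end{equation}
The map $\alpha(\tau)=\sigma^{-1}(p\tau)$ fixes $\tau_0$, and its derivative there
is $\delta=p(c\tau_0+d)^2=\varpi/\overline\varpi$. We have $\delta^3\ne1$, as
otherwise $\varpi^3$ would be a rational number with square $p^3$. Further,
\[
\tilde t(\tau)=t(\alpha(\tau)),\qquad
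\mu(\tau)=p\,(c\,\alpha(\tau)+d)\,\frac{\theta(\alpha(\tau))}{\theta(\tau)},
\qquad \nu=p/\mu.
\]

If $t(\tau_0)\ne\infty$, that is, if $P\in Z$, then $\theta(\tau_0)\neq0$ and $t$
is a local coordinate at $P$. At $P$ we get $\mu=\varpi$, $\nu=\overline\varpi$,
and $d\tilde t/dt=\delta$. So $\tilde t-t$ has a simple zero, as does $h^u-1$,
and
\[
\Res_P\Omega=\frac{\varpi\delta-\overline\varpi}{\delta-1}
=\varpi+\overline\varpi=\lambda(P).
\]
The claims about $\lambda(P)$ follow from \eqref{eq:varpi}.

If $t(\tau_0)=\infty$, put $w=\tau-\tau_0$. Then $t\sim Cw^{-3}$ and
$\tilde t\sim C\delta^{-3}w^{-3}$ with $C\ne0$, while $\mu\to\varpi\delta$ and
$\nu\to\varpi\delta^{-2}$. The terms in $w^{-4}$ in the numerator of $\Omega$
cancel, and the denominator has a triple pole. So $\Omega$ is holomorphic at
$\tau_0$.
\end{proof}

\begin{proposition}\label{prop:residue}
We have $\displaystyle 2a_p(K_1)=-\sum_{P\in Z}h(P)\lambda(P)$.
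\end{proposition}

\begin{proof}
The residues of $h\Omega$ on $X$ add up to zero. By Lemma~\ref{lem:local}, the
non-cuspidal points contribute $\sum_{P\in Z}h(P)\lambda(P)$. At the cusp $\infty$
we have $\tilde t/t=O(q^{p-1})$ and $\tilde\theta=1+O(q^p)$, so
\[
\Omega=\bigl(1+O(q^{p-1})\bigr)\,\theta\,\frac{dt}{t}.
\]
As $h$ vanishes at $\infty$, the residue of $h\Omega$ there is zero. Next,
$V^*(h\Omega)=\Omega/h$, and $1/h=q^{-p/u}s\,(1+O(q^p))$ has a pole of order
$m<p-1$. Therefore \eqref{eq:K1} gives
\[
\Res_{V\infty}h\Omega=\Res_{\infty}\frac{\Omega}{h}
=\Res_{q=0}\;q^{-p/u}K_1(\tau/u)\frac{dq}{q}=a_p(K_1).
\]
Since $h\Omega$ is $W$-invariant, its residues at $W\infty$ and $WV\infty$ are
also $0$ and $a_p(K_1)$.
\end{proof}

\subsection{The Hecke Eigenforms}
By \eqref{eq:Kdef}, only $K_1$ contains exponents congruent to $1$ modulo $u$.
Hence
\begin{equation}\label{eq:ap}
a_p(f_u^\sharp)=a_p(K_1).
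\end{equation}
The next lemma is needed only for the eigenform assertion in
Theorem~\ref{thm:main}. The Hecke relations in its proof are those recorded in
\cite{Grove}.

\begin{lemma}\label{lem:eigen}
Each $f_u^\sharp$ is a cuspidal Hecke eigenform of weight three.
\end{lemma}

\begin{proof}
For $u=2,4$ these are the two eta-products recalled in
Section~\ref{subsec:level3}. Let $u\in\{3,6,12\}$ and $N=3u^2$. The Fricke
involution $w_N$ sends $K_j$ to a multiple of $K_{u-j}$. So $K_j(\tau/u)^u$, a
form of level three, vanishes at both cusps. The eta criterion now gives
$K_j\in S_3(\Gamma_0(N),\epsilon)$, where
$\epsilon=\bigl(\frac{-3}{\cdot}\bigr)$ for $u=3,6$ and
$\epsilon=\bigl(\frac{-4}{\cdot}\bigr)$ for $u=12$.

Say that a form $f$ in this space has \emph{type} $j$ if the exponents of $f$ are
congruent to $j$, and those of $f|w_N$ to $-j$, modulo $u$. For such $f$, the
function $R(\tau)=(f/K_j)(\tau/u)$ is holomorphic on $\HH$, and both $R(\tau)$ and
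$R(-1/(3\tau))$ are power series in $q$. Since $\smat1101$ and $\smat1031$ generate
$\Gamma_1(3)$, the function $R$ is holomorphic on $X_0(3)$ and hence constant. So
the forms of type $j$ are the multiples of $K_j$.

If a prime $\ell$ divides $u$, then $T_\ell K_j=0$. Otherwise
$\ell^2\equiv1\pmod u$ and $T_\ell$ commutes with $w_N$ up to sign, so
$T_\ell K_j$ has type $\ell j \bmod u$. The span of the $K_j$ is therefore Hecke
stable, and a single coefficient determines $T_\ell K_j$. In this way we find
$T_\ell K_\ell=K_1$ for primes $\ell<u$ not dividing $u$, and
\[
\begin{array}{ll}
u=3: & T_2K_1=-9K_2,\\
u=6: & T_5K_1=-81K_5,\\
u=12:& T_5K_1=45K_5,\quad T_7K_1=-135K_7,\quad T_5K_7=9K_{11}.
\end{array}
\]
Thus $f_3^\sharp$, $f_6^\sharp$, $f_{12}^\sharp$ are respectively
\[
\Bigl(1+\frac{T_2}{3\sqrt{-1}}\Bigr)K_1,\qquad
\Bigl(1+\frac{T_5}{9\sqrt{-1}}\Bigr)K_1,\qquad
\Bigl(1+\frac{T_5}{3\sqrt5}\Bigr)\Bigl(1-\frac{T_7}{3\sqrt{-15}}\Bigr)K_1,
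\]
and each is an eigenvector of the operators displayed in it. Changing the signs
of the square roots gives a basis of the span with distinct systems of
eigenvalues. So the joint eigenspaces are lines, and every Hecke operator
preserves them.
\end{proof}

\section{Hypergeometric Character Sums and Reduction Modulo
\texorpdfstring{$p$}{p}}\label{sec:charsums}

\subsection{The Character Sums}
For $z\in\fp\setminus\{0,1\}$, define
\[
A(z)=-\sum_{y\in\fp\setminus\{0,1,1/z\}}\rho\bigl(R_z(y)\bigr),
\qquad\text{where}\quad R_z(y)=\frac{y(1-zy)}{y-1}.
\]
Let $D(t)=\sum_{k=0}^n\binom nk\binom{2n}kt^k$. Formula \eqref{eq:Hsum} below is a
case of Greene's integral representation \cite{Greene}, and the congruence with
$D$ is the usual computation of a Hasse invariant, as in \cite{Deuring,Igusa}.

\begin{lemma}\label{lem:A}
The number $A(z)$ is an integer, and
\[
A(1-z)=A(z),\qquad |A(z)|<p,\qquad A(z)\equiv2 \pmod 3,\qquad
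A(z)\equiv D(z) \pmod p.
\]
Moreover,
\begin{equation}\label{eq:Hsum}
H_p(\HD(u,3);1;\pp)=-\sum_{z\ne0,1}\chi\Bigl(\frac z{z-1}\Bigr)A(z)
=-\sum_{z\ne0,1}\overline\chi\Bigl(\frac z{z-1}\Bigr)A(z).
\end{equation}
\end{lemma}

\begin{proof}
We have $R_z(1/(zy))=1/R_z(y)$ and $R_z(y/(y-1))=-R_{1-z}(y)$. The first identity
shows that $A(z)\in\Z[\zeta_3]$ is real, hence an integer. The second gives
$A(1-z)=A(z)$, since $\rho(-1)=1$. As $-A(z)$ is a sum of $p-3$ cube roots of
unity, we have $|A(z)|<p$ and $A(z)\equiv3-p\equiv 2$ modulo $1-\zeta_3$, hence
modulo $3$. Modulo $\pp$,
\[
A(z)\equiv-\sum_{y\in\fp}y^n(1-zy)^n(1-y)^{2n}.
\]
The summand is a polynomial in $y$ of degree $4n<2(p-1)$, so the right side is
its coefficient of $y^{p-1}=y^{3n}$. This coefficient is $D(z)$.

For a nontrivial character $B$, the relation between Gauss and Jacobi sums gives
\[
\varphi(-1)\frac{g(B\varphi)g(\overline\varphi)}{g(B)}
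=\sum_{y\ne0,1}B(y)\,\varphi\Bigl(\frac y{y-1}\Bigr)
=\sum_{z\ne0,1}B\Bigl(\frac z{z-1}\Bigr)\varphi(z).
\]
Insert this three times in \eqref{eq:Hdef}, and use $g(\mathbf 1)=-1$ and
orthogonality. We get
\[
H_p(\HD(u,3);1;\pp)=\sum_{\substack{z_1z_2z_3=1\\ z_1,z_2,z_3\ne1}}
\chi\Bigl(\frac{z_1}{z_1-1}\Bigr)\rho\Bigl(\frac{z_2}{z_2-1}\Bigr)
\overline\rho\Bigl(\frac{z_3}{z_3-1}\Bigr).
\]
Writing $(z_1,z_2,z_3)=(z,y,1/(zy))$ gives the first equality in
\eqref{eq:Hsum}, and the substitution $z\mapsto1-z$ gives the second.
\end{proof}

\subsection{Kronecker's Congruence}\label{subsec:kronecker}
Let $\OO\subset\overline\Q\subset\C$ be the valuation ring of a place above $\pp$,
and let $\PP$ be its maximal ideal. Let $\Phi(Y,x)$ and $\Psi(Y,t)$ be the norms
of $Y-h$ and $Y-\mu$ for the covering $X\to X_0(3)$, which has degree $p+1$. The
poles of $h$ lie above $x=0,\infty$, and those of $\mu$ lie above $t=\infty$.
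Hence $\Phi\in\C[Y,x,x^{-1}]$ and $\Psi\in\C[Y,t]$. The next lemma follows the
classical proof of Kronecker's congruence for the modular equation.

\begin{lemma}\label{lem:kronecker}
The coefficients of $\Phi$ and $\Psi$ lie in $\OO$, and modulo $\PP$,
\[
\Phi(Y,x)\equiv(Y-x^m)(Y^p-x^{-m}),\qquad \Psi(Y,t)\equiv Y\bigl(Y^p-D(t)\bigr).
\]
\end{lemma}

\begin{proof}
The identity matrix and the matrices $\gamma\smat1{uj}01$, $0\le j<p$, represent
$\Gamma_0(3p)\backslash\Gamma_0(3)$, because their bottom rows are distinct in
$\mathbb P^1(\fp)$. Put $\tau_j=(\tau+uj)/p$. Then $\gamma(\tau+uj)=V\tau_j$, so
Lemma~\ref{lem:VW} gives
\[
\Phi=\Bigl(Y-\frac{s(p\tau)}{s(\tau)}\Bigr)
\prod_{j=0}^{p-1}\Bigl(Y-\frac{s(\tau_j)}{s(\tau)}\Bigr),\qquad
\Psi=\Bigl(Y-p\,\frac{\theta(p\tau)}{\theta(\tau)}\Bigr)
\prod_{j=0}^{p-1}\Bigl(Y-\frac{\theta(\tau_j)}{\theta(\tau)}\Bigr).
\]
All the quotients are Laurent series in $q^{1/(up)}$ with coefficients in
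$\Z[\zeta_p]$, and $\zeta_p\equiv1\pmod\PP$. For $f=s$ or $f=\theta$, we therefore
have $f(\tau_j)\equiv f(\tau/p)$, $f(\tau/p)^p\equiv f(\tau)$, and
$f(p\tau)\equiv f(\tau)^p$. So, as $q$-series,
\[
\Phi\equiv(Y-s^{p-1})(Y^p-s^{1-p}),\qquad \Psi\equiv Y(Y^p-\theta^{1-p}).
\]
Here $s^{p-1}=x^m$. All the $p$-adic digits of $-1/3$ equal $n$, and all those of
$-2/3$ equal $2n$. Lucas's theorem on binomial coefficients thus gives
$F(t)\equiv D(t)F(t^p)\equiv D(t)F(t)^p$, and so $\theta^{1-p}\equiv D(t)$ by
\eqref{eq:borwein}.

Finally, $x=q+\cdots$ and $t=27q+\cdots$ lie in $\Z[[q]]$ and have leading
coefficients prime to $p$. Hence a Laurent polynomial in $x$ or in $t$ has
coefficients in $\OO$, or in $\PP$, exactly when its $q$-expansion does.
\end{proof}

We can now match the terms of Proposition~\ref{prop:residue} with those of
\eqref{eq:Hsum}.

\begin{proposition}\label{prop:match}
The rule $P\mapsto t(P)\bmod\PP$ defines a two-to-one map from $Z$ onto
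$\fp\setminus\{0,1\}$. At the two points above $z$,
\begin{enumerate}
\item the values of $h$ are $\chi(\xi)$ and $\overline\chi(\xi)$, where
$\xi=\dfrac{z}{27(1-z)}$;
\item both values of $\lambda$ equal $A(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta^u=1$, so that $\zeta^p=\zeta$. By Lemma~\ref{lem:VW}, the function
$h-\zeta$ has exactly two poles, both of order $m$, one above $x=0$ and one above
$x=\infty$. Its zeros $P_1,\dots,P_{2m}$, listed with multiplicity, are not cusps.
Taking the norm and applying Lemma~\ref{lem:kronecker}, we get a constant $C$ with
\[
C\prod_{i=1}^{2m}\bigl(x-x(P_i)\bigr)=x^m\Phi(\zeta,x)
\equiv(\zeta-x^m)(\zeta x^m-1)\pmod\PP.
\]
So $C$ is a unit of $\OO$ and each $x(P_i)$ lies in $\OO$. The reductions of the
$x(P_i)$ are the $m$ elements $\xi\in\fp^\times$ with $\chi(\xi)=\zeta$, together
with the $m$ elements with $\overline\chi(\xi)=\zeta$.

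Now let $\zeta$ vary. For each $\xi\in\fp^\times$, exactly two zeros of $h^u-1$,
counted with multiplicity, satisfy $x\equiv\xi$, and $h$ takes the values
$\chi(\xi)$ and $\overline\chi(\xi)$ at them. Since $p\equiv1\pmod3$, the curve $X$
has two elliptic points of order three \cite[Corollary 3.7.2]{DS}. They are
permuted by $V$, so $x=\tilde x=-1/27$ at both. These are therefore the two zeros
belonging to $\xi=-1/27$. The remaining zeros form the set $Z$, and they are
simple by Lemma~\ref{lem:local}. As $\xi\mapsto z=27\xi/(1+27\xi)$ is a bijection
from $\fp^\times\setminus\{-1/27\}$ to $\fp\setminus\{0,1\}$, this proves the
first assertion and (1).

For (2), let $P\in Z$ lie above $z$. By Lemma~\ref{lem:local}, $\lambda(P)$ is a
nonzero integer with $|\lambda(P)|<2\sqrt p<p$, so it is prime to $p$. The numbers
$\mu(P)$ and $\nu(P)$ are the roots of $Y^2-\lambda(P)Y+p$. Hence one of them is a
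unit of $\OO$ and the other lies in $\PP$. Replacing $P$ by $WP$ interchanges them
and replaces $z$ by $1-z$, which changes neither $\lambda(P)$ nor $A(z)$. So we
may assume that $\mu(P)$ is the unit. Since $\Psi(\mu(P),t(P))=0$,
Lemmas~\ref{lem:kronecker} and \ref{lem:A} give
\[
\lambda(P)\equiv\lambda(P)^p\equiv\mu(P)^p\equiv D(z)\equiv A(z)\pmod\PP.
\]
The integers $\lambda(P)$ and $A(z)$ are also both congruent to $2$ modulo $3$,
and both have absolute value less than $p$. Their difference is a multiple of
$3p$ of absolute value less than $2p$, so it is zero.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The form $f_u^\sharp$ is an eigenform by Lemma~\ref{lem:eigen}. Since
$p\equiv1\pmod3$, we can write $-3=r^2$ in $\fp$, and then $\chi(-27)=\chi^6(r)$.
For $u=2,3,6$ this equals $1$. For $u=4,12$ the character $\chi^6$ is the
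quadratic character $\iota_\pp(1/4)^2$, so $\chi(-27)=\iota_\pp(1/4)(-3)$. In every
case $\chi(-27)=\psi_u(\pp)=\pm1$.

Combining \eqref{eq:ap}, Proposition~\ref{prop:residue},
Proposition~\ref{prop:match}, and \eqref{eq:Hsum}, we obtain
\begin{align*}
2a_p(f_u^\sharp)=-\sum_{P\in Z}h(P)\lambda(P)
&=-\sum_{z\ne0,1}(\chi+\overline\chi)\Bigl(\frac{-1}{27}\cdot\frac{z}{z-1}\Bigr)A(z)\\
&=2\,\psi_u(\pp)\,H_p(\HD(u,3);1;\pp).
\end{align*}
Multiplying by $\psi_u(\pp)/2$ proves the theorem.
\end{proof}

\begin{example}
Take $u=12$ and $p=13$. Then $D(t)\equiv1+6t-t^2+3t^3+5t^4$, and
\[
\bigl(A(2),\dots,A(12)\bigr)=(-4,\,2,\,-1,\,-4,\,5,\,2,\,5,\,-4,\,-1,\,2,\,-4).
\]
Formula \eqref{eq:Hsum} gives $H_{13}(\HD(12,3);1;\pp)=8$ for each of the four
prime ideals $\pp$. On the other side, $\psi_{12}(\pp)=-1$ because
$(-3)^3\equiv-1\pmod{13}$, and
$K_1=\eta(12\tau)^8/\eta(36\tau)^2=q-8q^{13}+\cdots$.
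\end{example}

\end{document}
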